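# The Price of Full Adaptivity in Exact Privacy Accounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact accountants compute the differential privacy (DP) guarantee of a composition without the loss incurred by passing through Rényi DP. Their output, however, is not valid when privacy parameters are chosen from earlier outputs. We determine how far from valid it can be. Suppose an analyst chooses arbitrary mechanisms fully adaptively and is stopped before their exact composition exceeds $(\varepsilon,\delta)$. We show that the interaction is $(c\varepsilon,\delta')$-DP, where for fixed $\varepsilon$ and small $\delta$ the best $\delta'$ has three regimes. It is $\delta^{3/4}$ up to logarithmic factors for $c=1$, it is $\delta$ times a polylogarithmic factor for $1<c<2$, and it is $(1+o(1))\delta$ for $c>2$. The exponent $3/4$ and the threshold $2$ are optimal, and no bound depends on the number of rounds. The best previous result lost polylogarithmic factors, growing with the number of rounds, in both parameters. The main tool is a new tail comparison between an adapted sum and its decoupled version. We also show that a moments accountant with one order and clipped privacy losses is within a factor of about three in $\varepsilon$ of exact accounting for every composition.

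## I. Introduction

A differentially private algorithm [2] such as noisy stochastic gradient descent (SGD) is a composition of many mechanisms, and a privacy accountant decides how many of them fit into a budget $(\varepsilon,\delta)$. The moments accountant [3] adds up Rényi DP (RDP) parameters [4] and converts the total to approximate DP. Asoodeh et al. [1] found the optimal conversion at a single order and compared the resulting accountant with $f$-DP [5]. Even an optimal conversion discards information. Exact accountants avoid it by convolving privacy loss distributions [8], [9].

Exact composition theorems require the privacy guarantee of each round to be fixed in advance. This excludes an analyst who changes the noise level or the sampling rate after seeing the iterates. For this *fully adaptive* setting, Rogers et al. [10] introduced privacy filters, which are rules for stopping the analyst. The obvious candidate runs the exact accountant on the mechanisms chosen so far and stops before the budget is exceeded. This *natural filter* was recently shown to be invalid [15], [16], even for subsampled Gaussian mechanisms [16], whereas the corresponding rule for RDP is valid [11]. One is led to ask: *how much of the advantage of exact accounting survives full adaptivity?*

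We show that almost all of it does. Let $\Delta_c(\varepsilon,\delta)$ be the least $\delta'$ such that every interaction with the natural filter is $(c\varepsilon,\delta')$-DP. For fixed $\varepsilon>0$ and $\delta\to0$ we prove the following.

| Factor in $\varepsilon$ | Upper bound on $\Delta_c$ | Lower bound on $\Delta_c$ |
|---|---|---|
| $c=1$ | $\delta^{3/4}\log^{O(1)}(1/\delta)$ | $\Omega(\delta^{3/4})$ |
| $1<c<2$ | $\delta\log^{O_c(1)}(1/\delta)$ | $\Omega(\delta\log(1/\delta))$ |
| $c>2$ | $\delta+O(\delta^{4/3})$ | $\delta$ |

In particular, the natural filter is $((1+o(1))\varepsilon,\delta^{1-o(1)})$-DP. It is also $(3\varepsilon,C\delta)$-DP for an absolute constant $C$ and all $\varepsilon,\delta$. The upper bounds hold for arbitrary mechanisms and any number of rounds.

### A. Related Work

Optimal composition with fixed parameters was obtained in [5]–[7], and the optimal conversion of a whole RDP profile to $f$-DP in [17]. Valid filters are known for pure DP [10], RDP [11], approximate concentrated DP [12], and Gaussian DP [13], [14]. Whitehouse et al. [12] match advanced composition and mention filters with the rates of optimal composition as a further goal.

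Regehr et al. [15] and Tran et al. [16] characterize when the natural filter is exactly valid, and the latter also prove a fully adaptive central limit theorem. The result closest to ours is in [15]: for symmetric queries, the natural filter is $(\chi(\varepsilon+1),\chi\delta)$-DP, where $\chi$ is polylogarithmic in $1/\varepsilon$, $1/\delta$ and the number of rounds. That paper asks whether the dependence on the number of rounds is necessary. Theorem 1 shows that it is not.

Our proofs use decoupled tangent sequences [21], [22]. The classical inequalities compare moments or Orlicz norms and lose a constant factor in the size of the sum, which here would be a factor in $\varepsilon$. Truncation followed by exponential tilting is a standard way to estimate tails of independent sums; see [23]. Setting aside large privacy losses is the idea behind approximate concentrated DP [12], [20]. Lemma 1(ii) is a variant of Hoffmann-Jørgensen's inequality [24], and Lemma 2 follows Esseen's method [25].

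### B. Paper Organization

Section II formulates the problem. Section III states the bounds for the natural filter and the decoupling theorem behind them. Section IV concerns the moments accountant. All proofs are in the appendices.

### C. Notation

We write $(a)_+=\max\{a,0\}$ and $\bar\varepsilon=\min\{\varepsilon,1\}$. The letter $C$ denotes an absolute constant that may change from line to line, and $C_c$ denotes a constant depending only on $c$. Output spaces are standard Borel and all adaptive choices are measurable.

## II. Preliminaries and Problem Setup

The hockey-stick divergence is $\mathsf E_\lambda(P\|Q)=\sup_A[P(A)-\lambda Q(A)]$. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-DP if $\mathsf E_{e^\varepsilon}(\mathcal M_d\|\mathcal M_{d'})\le\delta$ for all neighboring datasets $d\sim d'$.

Fix $d\sim d'$. An *interaction* produces outputs $Z_1,\dots,Z_n$. Given the earlier outputs, $Z_t$ has law $P_t$ under $d$ and law $Q_t$ under $d'$, and these laws may depend on the past arbitrarily. The analyst's coins, and the rounds after the analyst stops, are rounds with $P_t=Q_t$. Let $P$ and $Q$ be the laws of the transcript. Each transcript, which we call a *path*, determines a list $(P_1,Q_1),\dots,(P_n,Q_n)$.

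**Definition 1.** An interaction is *$(\varepsilon,\delta)$-admissible* if on every path
$$\mathsf E_{e^\varepsilon}(P_1\otimes\dots\otimes P_n\,\|\,Q_1\otimes\dots\otimes Q_n)\le\delta,\tag{1}$$
and the same holds with the two products exchanged. For $c\ge1$, let $\Delta_c(\varepsilon,\delta)$ be the supremum of $\mathsf E_{e^{c\varepsilon}}(P\|Q)$ over all $n$ and all admissible interactions.

The natural filter asks for an $f$-DP guarantee $f_t$ for each proposed mechanism. It runs the mechanism if $f_1\otimes\dots\otimes f_t$ still implies $(\varepsilon,\delta)$-DP. By the composition theorem of [5], applied to one path at a time, every interaction with this filter is admissible. Our upper bounds use only (1). Our lower bounds use symmetric mechanisms that the filter accepts.

**Question One:** *What is $\Delta_c(\varepsilon,\delta)$?*

RDP accounting is unaffected by adaptivity, but it can be arbitrarily worse than exact accounting, since an $(\varepsilon,\delta)$-DP mechanism may have infinite Rényi divergences.

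**Question Two:** *Is there a moments accountant that is comparable to the exact accountant for every composition?*

We work with the privacy losses $X_t=\log\frac{dP_t}{dQ_t}(Z_t)$ under $P$. With $S=\sum_tX_t$ and $g_x(s)=(1-e^{x-s})_+$,
$$\mathsf E_{e^x}(P\|Q)=\mathbb E\,g_x(S)=\int_0^\infty e^{-u}\,\mathbb P(S>x+u)\,du.\tag{2}$$

Let $\nu_t$ be the conditional law of $X_t$ given the past. For a fixed path, let $X_1',\dots,X_n'$ be independent with laws $\nu_1,\dots,\nu_n$, and put $S'=\sum_tX_t'$. We write $\mathbb P'$ and $\mathbb E'$ for probability and expectation over these *decoupled* variables. Then (1) says that $\mathbb E'g_\varepsilon(S')\le\delta$. Thus the accountant controls $S'$, while the privacy of the interaction depends on $S$.

For upper bounds we may assume that each $X_t$ is finite. Indeed, replacing $Q_t$ by $(1-\theta)Q_t+\theta P_t$ preserves (1), by convexity and data processing. It changes $Q$ by at most $n\theta$ in total variation, and we let $\theta\to0$.

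## III. Optimal Privacy Guarantees for the Natural Filter

### A. Upper and Lower Bounds

**Theorem 1.** *Let $\varepsilon\ge0$, $0<\delta\le1/10$ and $\ell=\log(1/\delta)$.*

*(i)* $\ \Delta_1(\varepsilon,\delta)\le(1+\varepsilon)\,\ell^{C}\,\delta^{3/4}$.

*(ii) For $0<\eta\le1$,* $\ \Delta_{1+\eta}(\varepsilon,\delta)\le(\ell/\eta)^{C/\eta^2}\,\delta$.

*(iii) For $c>2$,* $\ \Delta_c(\varepsilon,\delta)\le\delta\big(1+C_c\min\{1,\delta/\bar\varepsilon\}^{1/3}\big)$, *where $\delta/0=\infty$.*

The proof is in Appendix D. Taking $\eta=\ell^{-1/3}$ in (ii) gives $((1+o(1))\varepsilon,\delta^{1-o(1)})$-DP. If the budget is a whole tradeoff function, the theorem applies at every point of its privacy profile.

A mechanism that reveals the dataset with probability $\delta$ shows that $\Delta_c\ge\delta$. The next result, proved in Appendix E, gives the other two lower bounds.

**Theorem 2.** *Let $\varepsilon>0$.*

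*(i) If $0<\delta\le\bar\varepsilon$, then* $\ \Delta_1(\varepsilon,\delta)\ge\bar\varepsilon^{\,1/4}\delta^{3/4}/110$.

*(ii) If $1\le c<2$ and $0<\delta\le1/4$, then*
$$\Delta_c(\varepsilon,\delta)\ge\frac{1-e^{-(2-c)\varepsilon}}{8}\,\Big\lfloor\tfrac12\log_2\tfrac1\delta\Big\rfloor\,\delta .$$

*Both bounds hold for interactions that use only symmetric pure DP mechanisms with three outputs.*

**Remark 1.** A valid $(\varepsilon,\delta)$ filter that sees only the declared guarantees cannot accept a fixed sequence whose exact composition violates $(\varepsilon,\delta)$-DP. By Theorem 1, the natural filter becomes valid when it is run at a reduced budget, such as $(\varepsilon/3,\delta/C)$ or $((1-o(1))\varepsilon,\delta^{1+o(1)})$. Up to this reduction it is therefore optimal on every sequence of mechanisms. This covers noisy SGD with noise levels and sampling rates chosen from the iterates, and adaptively chosen $(\varepsilon_t,\delta_t)$-DP mechanisms under optimal composition.

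### B. A Decoupling Theorem

Theorem 1 rests on a statement about arbitrary adapted sums, proved in Appendices A and B.

**Theorem 3.** *Let $X_1,\dots,X_n$ be real random variables adapted to a filtration $(\mathcal F_t)$, with sum $S$ and decoupled sum $S'$. Suppose that on every path*
$$\mathbb P'(-1\le S'\le0)\ge0.999.\tag{3}$$
*Let $q,\eta\in(0,1]$ and $L=10+\log\frac1{q\eta}$.*

*(a) If $\mathbb P'(S'>0)\le q$ on every path, then* $\ \mathbb P(S>\eta)\le(L/\eta)^{C/\eta^2}q$.

*(b) If $\mathbb P'(S'\ge r)\le q/r$ for all $r\in(0,1]$ on every path, then* $\ \mathbb P(S>\eta)\le L^{C}q^{3/4}/\eta$.

Chernoff bounds pass from $S'$ to $S$ without loss, because exponential tilting gives a martingale. They need not be tight for $S'$, since a few large increments may dominate its tail. We delete those increments, apply a Chernoff bound to the rest, and take a union bound over descriptions of what was deleted. A description never lists the times of the deleted steps, so $n$ does not enter. In (a), $O(\eta^{-2})$ deletions suffice. In (b), each deletion is either cheap to describe or improbable, and balancing the two over three deletions gives the exponent $3/4$.

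## IV. A Clipped Moments Accountant

Let $\varepsilon>0$ and $0<\eta\le1$, and put
$$b=(1+\eta)\varepsilon,\qquad\theta=\frac{\delta}{\eta\bar\varepsilon},\qquad q_x=\frac{\delta}{1-e^{\varepsilon-x}}\quad(x\ge b).$$
Note that $q_x\le q_b\le2\theta$. Let $\hat S=\sum_t\min\{X_t,b\}$, and define $\hat S'$ in the same way. The function $v\mapsto1-e^{-v}$ is increasing and subadditive on $[0,\infty)$, so
$$g_x(S)\le g_x(\hat S)+\sum_tg_b(X_t).\tag{4}$$

The following lemma controls both terms. It is also the source of the threshold $2$ in Theorem 1.

**Lemma 1.** *If $\theta\le\eta/24$, the following hold on every path satisfying (1).*

*(i)* $\ \sum_t\mathbb P'(X_t'>b)\le4\theta$ *and* $\ \sum_t\mathbb E'g_b(X_t')\le\delta/(1-4\theta)$.

*(ii)* $\ \mathbb P'(\hat S'>2x)\le2q_x^{3/2}$ *for all $x\ge b$.*

*(iii)* $\ \mathbb P'(\hat S'>(2k-1)b)\le q_b^{\,k}$ *for all integers $k\ge1$.*

Recall the constant $\zeta_\alpha=\frac1\alpha(1-\frac1\alpha)^{\alpha-1}$ from the RDP conversion of [1], [18], [19]. The next result answers Question Two.

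**Proposition 1.** *Let $\theta\le\eta/24$ and $\alpha=1+\frac1{2b}\log\frac1{2q_b}$. Every path satisfying (1) also satisfies*
$$\sum_t\log\mathbb E'e^{(\alpha-1)\min\{X_t',b\}}\le(\alpha-1)b+\log2,\qquad\sum_t\mathbb E'g_b(X_t')\le\frac\delta{1-4\theta}.\tag{5}$$
*Conversely, if (5) holds on every path of an interaction, then*
$$\mathsf E_{e^{3b}}(P\|Q)\le\frac{\delta}{1-4\theta}+4\zeta_\alpha q_b.$$

Both results are proved in Appendix C. The accountant (5) keeps two running sums, and its order $\alpha$ depends only on the budget and on $\eta$. For example, take $\varepsilon=1$, $\delta=10^{-6}$ and $\eta=1/3$, so that $\alpha\approx5.45$. Then every interaction with the natural filter at budget $(1,10^{-6})$ is $(4,\,2.1\times10^{-6})$-DP.

## Conclusion

Under full adaptivity, exact accounting loses a polynomial factor in $\delta$ if $\varepsilon$ is held fixed. The loss becomes polylogarithmic once $\varepsilon$ grows by any fixed factor, and it vanishes asymptotically once that factor exceeds two. We have not determined the exact powers of the logarithms. At $c=2$ we only know that $\Delta_2/\delta$ is at most polylogarithmic. The constants in Theorem 1 are too large for numerical use, and Proposition 1 is our only explicit upper bound.

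## Appendix A. Four Lemmas on Adapted Sums

We work in the setting of Theorem 3, so $e^{-L}\le q$. Let $m_t$ be the smallest median of $\nu_t$. Put $\xi_t=X_t-m_t$, $\xi_t'=X_t'-m_t$ and $x_0=-\sum_tm_t$. Then $S=\sum_t\xi_t-x_0$, and likewise for $S'$. For a set $D$ of deleted steps, define
$$p_t(a)=\mathbb P'(\xi_t'\ge a),\qquad T_D(x)=\mathbb P'\Big(\sum_{t\notin D}\xi_t'\ge x\Big),\qquad T=T_\emptyset .$$
The function $p_t$ is $\mathcal F_{t-1}$-measurable, while $T_D$ depends on the whole path.

**Lemma 2.** *On every path, $\sum_tp_t(a)\le10/a^2$ for $0<a\le10$. If $|D|\le k$ and $u_t\ge u\in(0,\infty]$ for all $t$, then*
$$\mathbb P'\Big(\sum_{t\notin D}\min\{\xi_t',u_t\}\ge x_0-1-10\sqrt k-100/u\Big)\ge\tfrac34 .$$

*Proof.* Let $\varphi_t$ be the characteristic function of $\nu_t$. For $0\le s\le0.1$, (3) gives $\prod_t|\varphi_t(s)|\ge0.999\cos(0.05)-0.001$. Hence $\sum_t(1-|\varphi_t(s)|^2)\le0.007$.

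Let $U_t$ be the difference of two independent copies of $\xi_t'$, so that $|\varphi_t(s)|^2=\mathbb E'\cos(sU_t)$. Average over $s$, and use $1-\frac{\sin x}x\ge\frac17\min\{1,x^2\}$ and $\mathbb P'(|U_t|>x)\ge\frac12\mathbb P'(|\xi_t'|>x)$. This gives
$$\sum_t\mathbb E'\min\{1,\xi_t'^2/100\}\le0.1,$$
and the first claim follows.

By Markov's inequality and (3), with probability at least $3/4$ we have both $\sum_t\xi_t'^2\le100$ and $\sum_t\xi_t'\ge x_0-1$. On this event $\sum_{t\in D}|\xi_t'|\le10\sqrt k$ and $\sum_t(\xi_t'-u)_+\le100/u$. ∎

A *mark* consists of events $J_t\in\mathcal F_t$ and a constant $w$, called its *budget*. It *occurs at* $\tau$ if $J_\tau$ holds and $\sum_{t\le\tau}\mathbb P(J_t\mid\mathcal F_{t-1})\le w$.

A *certificate* consists of $k\ge0$ marks, with budgets $w_1,\dots,w_k$, and adapted factors $e_t\ge0$ with $\mathbb E[e_t\mid\mathcal F_{t-1}]\le1$. It has *value at most $v$* on a path if its marks occur at distinct steps $\tau_1,\dots,\tau_k$ and
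$$w_1\cdots w_k\le v\prod_{t\notin\{\tau_1,\dots,\tau_k\}}e_t .$$

**Lemma 3.** *A fixed certificate has value at most $v$ with probability at most $k!\,v$.*

*Proof.* Fix an order of the marks. Redefine $J^i_t$ as the event that mark $i$ occurs at $t$. Then $U^i_t=\sum_{s\le t}\mathbb P(J^i_s\mid\mathcal F_{s-1})$ is $\mathcal F_{t-1}$-measurable and at most $w_i$. Let
$$V_t^j=\mathbb E\Big[\sum_{t<\tau_{j+1}<\dots<\tau_k}\ \prod_{i>j}\mathbf 1_{J^i_{\tau_i}}\prod_{s>t,\ s\notin\{\tau_{j+1},\dots,\tau_k\}}e_s\ \Big|\ \mathcal F_t\Big].$$
We have $V_t^k\le1$. For $j<k$ we have $V^j_n=0$ and
$$V_{t-1}^j=\mathbb E\big[e_tV_t^j+\mathbf 1_{J_t^{j+1}}V_t^{j+1}\mid\mathcal F_{t-1}\big].$$
Backward induction gives $V_t^j\le(w_{j+1}-U_t^{j+1})w_{j+2}\cdots w_k$. Thus $V^0_0\le w_1\cdots w_k$. Apply Markov's inequality and sum over the $k!$ orders. ∎

We use two types of marks. Let $\mathcal Q=\{q,2q,4q,\dots\}$, and let $\lceil x\rceil_{\mathcal Q}$ be the least element of $\mathcal Q$ that is at least $x$.

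- **Type I**, with parameters $(a,\pi,w)$, has $J_t=\{\xi_t\ge a,\ p_t(a)\le\pi\}$. To *describe* a step $\tau$ of a given path at a level $a\le\xi_\tau$, we take
$$\pi=\lceil p_\tau(a)\rceil_{\mathcal Q},\qquad v=\sum_{t:\,p_t(a)\le\pi}p_t(a),\qquad w=\lceil\max\{v,\pi\}\rceil_{\mathcal Q}.$$
- **Type II**, with parameters $(\rho,\beta,j,w)$, has $J_t=\{p_t(\xi_t)\le w\}$ at the $j$-th step satisfying $p_t(\rho)>\beta$, and $J_t=\emptyset$ at all other steps. To describe that step $\tau$, we take $w=\lceil p_\tau(\xi_\tau)\rceil_{\mathcal Q}$. Its level is $a=\xi_\tau$, which is not a parameter of the mark.

In both cases the mark occurs at $\tau$. For type II this holds because $\mathbb P(p_t(\xi_t)\le w\mid\mathcal F_{t-1})\le w$.

**Lemma 4.** *Fix a path and a set $D$ with $|D|\le k$. Describe each $\tau\in D$ by a mark of level $a_\tau$ and budget $w_\tau\le W$. Then for all $x$,*
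$$T_D(x)\prod_{\tau\in D}w_\tau\le\big(C(W+k+L)\big)^k\Big(T\big(x+\textstyle\sum_{\tau\in D}a_\tau\big)+q\Big).$$

*Proof.* By iteration it suffices to show, for one $\tau\in D$ with level $a$ and budget $w$, that
$$w\,T_D(x)\le C(w+k+L)\big(T_{D\setminus\{\tau\}}(x+a)+q\big).\tag{6}$$
Independence gives $p_\tau(a)T_D(x)\le T_{D\setminus\{\tau\}}(x+a)$. This proves (6) for type II, where $w\le2p_\tau(a)+q$. It also proves (6) for type I when $v\le(2k+16L)\pi$, since $\pi\le2p_\tau(a)+q$.

Suppose now that $v>(2k+16L)\pi$. Write $p_t=p_t(a)$, $I=\{t\notin D:p_t\le\pi\}$ and $v'=\sum_{t\in I}p_t$. Then $v'\ge v/2\ge8L\pi$. Each $\xi'_t$ has median zero and $\sum_Ip_t^2\le\pi v'$, so Hoeffding's inequality gives
$$\mathbb P'\Big(\sum_{t\in I}p_t\mathbf 1\{\xi_t'\le0\}<v'/4\Big)\le e^{-v'/(8\pi)}\le q.$$

Let $R=\sum_{t\notin D}\xi_t'$ and $N=|\{t\in I:\xi_t'\ge a\}|$. Then
$$\frac{v'}4\big(T_D(x)-q\big)\le\sum_{t\in I}p_t\,\mathbb P'(R\ge x,\ \xi_t'\le0)\le\sum_{t\in I}p_t\,\mathbb P'(R-\xi_t'\ge x)\le\mathbb E'\big[N\,\mathbf 1\{R\ge x+a\}\big].$$
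Since $\mathbb E'e^N\le e^{2v}$, we have $\mathbb E'(N-2v-L)_+\le q$. The right side is therefore at most $(2v+L)T_D(x+a)+q$. Finally, $T_D(x+a)\le2T_{D\setminus\{\tau\}}(x+a)$ because $\mathbb P'(\xi_\tau'\ge0)\ge\frac12$. As $v\le w\le2v$, (6) follows. ∎

The last lemma concerns finitely many independent real variables $Y_t$ that are bounded above. Let $Y=\sum_tY_t$ and $\psi(\lambda)=\log\mathbb Ee^{\lambda Y}$. Let $\mathbb P_\lambda$ be the law with density $e^{\lambda Y-\psi(\lambda)}$. For fixed $y$, put
$$\gamma(\lambda)=\lambda y-\psi(\lambda),\qquad W_t(\lambda)=\lambda Y_t-\log\mathbb Ee^{\lambda Y_t},\qquad H_t(\lambda)=\mathbb E\big(e^{W_t(\lambda)/2}-1\big)^2.$$
Let $\mathcal G$ consist of $0$ and the points $e^{-2L}(1+1/L)^j\le e^{2L}$ with $j=0,1,\dots$. It has $O(L^2)$ elements.

**Lemma 5.** *Let $\Lambda>0$.*

*(i) If $\mathbb P_\Lambda(Y\le y)\ge\frac12$, then $\sum_tH_t(\Lambda)\le\gamma(\Lambda)+2$. In particular $\gamma(\Lambda)\ge-2$.*

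*(ii) Otherwise there is $\lambda\in[0,\Lambda]$ with the following property. If $W_t(\lambda)\le\beta$ for all $t$, and $s\ge0$ satisfies $\lambda s\le\beta$, then*
$$e^{-\gamma(\lambda)}\le CL^3e^{\beta-\lambda s}\,\mathbb P(Y\ge y-s)+q .$$

*(iii) Suppose $\mathbb P(Y\ge y'-e^{2L})\ge\frac34$, and let $\Theta(\lambda)=\lambda y'-\psi(\lambda)$. For each $\lambda\in[0,e^{2L}]$ there is $\lambda'\in\mathcal G$ with $e^{-\Theta(\lambda')}\le e^2(e^{-\Theta(\lambda)}+q)$.*

*Proof.* For a given tilt, write $G=\sum_tW_t$, $H=\sum_tH_t$ and $\gamma$ for the corresponding quantities.

(i) Since $\mathbb Ee^{W_t/2}=1-H_t/2$,
$$\tfrac12\le\mathbb E\big[e^G\mathbf 1\{G\le\gamma\}\big]\le e^{\gamma/2}\,\mathbb Ee^{G/2}\le e^{(\gamma-H)/2}.$$

(ii) If $\mathbb P(Y\ge y)\ge\frac12$, take $\lambda=0$. Otherwise continuity gives $\lambda\in(0,\Lambda)$ with $\mathbb P_\lambda(Y\ge y)=\frac12$, so $\gamma$ is a median of $G$ under $\mathbb P_\lambda$. We may assume $\gamma\le L$, and then $H\le2L$ by (i).

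Let $z=\log(448L)$. Since $\min\{1,w^2\}\le7(1-e^{-w/2})^2$ for all real $w$,
$$\sum_t\mathbb E_\lambda\min\{1,W_t^2\}\le14L,\qquad\sum_t\mathbb P_\lambda(W_t<-z)\le7e^{-z}H\le\tfrac1{32}.\tag{7}$$

Put $a=\gamma-\lambda s$ and $I=[a,\,a+\beta+z+1]$, so that $\gamma\in I$. We claim that $\rho=\mathbb P_\lambda(G\in I)$ is at least $1/(CL^2)$. Assume $\rho\le\frac14$, and let $f(x)=\min\{1,(x-a)_+\}$. Then $G$ lies on each side of $I$ with probability at least $\frac14$, so $\operatorname{Var}_\lambda f(G)\ge\frac1{16}$.

Let $G^{(t)}$ be $G$ with $W_t$ replaced by an independent copy $\tilde W_t$ under $\mathbb P_\lambda$. The Efron–Stein inequality [26, Theorem 3.1] states that
$$\operatorname{Var}_\lambda f(G)\le\sum_t\mathbb E_\lambda\big(f(G)-f(G^{(t)})\big)_+^2.$$
If $f(G)>f(G^{(t)})$, then $G>a$ and $G^{(t)}<a+1$. Hence either $\tilde W_t<-z$ or $G\in I$. With $V=\sum_t\min\{1,(W_t-\tilde W_t)^2\}$, we obtain from (7) that
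$$\tfrac1{16}\le\mathbb E_\lambda\big[V\mathbf 1\{G\in I\}\big]+\tfrac1{32}\le\sqrt{\rho\,\mathbb E_\lambda V^2}+\tfrac1{32}.$$
The variable $V$ is a sum of independent $[0,1]$-valued terms and has mean at most $56L$. So $\mathbb E_\lambda V^2\le CL^2$, which proves the claim. Undoing the tilt gives $\mathbb P(Y\ge y-s)\ge\mathbb P(G\in I)\ge e^{-(a+\beta+z+1)}\rho$, as required.

(iii) If $\lambda<e^{-2L}$, then $\Theta(\lambda)\le1+\log\frac43$, and we take $\lambda'=0$. Otherwise take $\lambda'\in\mathcal G\cap[(1-1/L)\lambda,\lambda]$. Since $\Theta$ is concave and $\Theta(0)=0$, we get $\Theta(\lambda')\ge\min\{\Theta(\lambda),L\}-1$. ∎

## Appendix B. Proof of Theorem 3

Put $h=\eta/4$. We show that on each path with $S>\eta$, some certificate from a list fixed in advance has small value. Lemma 3 and a union bound then finish the proof.

The factors will be either $e_t=1$ or
$$e_t=\frac{e^{\lambda\min\{\xi_t,u_t\}}}{\mathbb E[e^{\lambda\min\{\xi_t,u_t\}}\mid\mathcal F_{t-1}]},\qquad\lambda\in\mathcal G,\tag{8}$$
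for $\mathcal F_{t-1}$-measurable caps $u_t$. We always apply Lemma 5 under $\mathbb P'$, to $Y_t=\min\{\xi_t',u_t\}$ for $t\notin D$. Then $\mathbb P'(Y\ge x)\le T_D(x)$. Moreover, if the path satisfies $\sum_{t\notin D}\min\{\xi_t,u_t\}\ge y'$, then $\prod_{t\notin D}e_t\ge e^{\Theta(\lambda)}$.

### Part (a)

Let $k=\lceil(12/h)^2\rceil$, so that $kh\ge2+10\sqrt k$. Fix a path with $S>\eta$. Let $D$ consist of the first $k$ steps with $\xi_t>h$, or of all such steps if there are fewer.

For $\tau\in D$, let $a_\tau$ be the largest multiple of $h/k$ that is at most $\min\{\xi_\tau,kh\}$. Thus $a_\tau\ge h$. Describe $\tau$ by a type I mark of level $a_\tau$. By Lemma 2 its budget is at most $20/h^2$, so the mark belongs to a fixed list of size $Ck^2L^2$.

Put $a=\sum_{\tau\in D}a_\tau$. Since $T(x_0+h)\le q$, Lemma 4 gives
$$T_D(x_0+h-a)\prod_{\tau\in D}w_\tau\le Kq,\qquad K=(L/\eta)^{Ck}.\tag{9}$$

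*Case 1: $a\ge kh$.* Lemma 2 with $u=\infty$ gives $T_D(x_0+h-a)\ge\frac34$. So the certificate with these marks and $e_t=1$ has value at most $2Kq$.

*Case 2: $a<kh$.* Then $|D|<k$ and no $a_\tau$ equals $kh$. Hence $\xi_t\le h$ outside $D$, and $\sum_{\tau\in D}\xi_\tau\le a+h$. Take
$$u_t=h,\qquad y=x_0+2h-a,\qquad y'=y+h,\qquad\Lambda=2L/h .$$
The path satisfies $\sum_{t\notin D}\min\{\xi_t,h\}\ge y'$, and $\Theta(\lambda)=\gamma(\lambda)+\lambda h$.

In case (i) of Lemma 5 we get $\Theta(\Lambda)\ge L$. In case (ii), note that $\mathbb E'e^{\lambda Y_t}\ge\frac12$, so we may take $\beta=\lambda h+\log2$ and $s=h$. Either way, some $\lambda\le\Lambda$ satisfies
$$e^{-\Theta(\lambda)}\le CL^3\,T_D(x_0+h-a)+q.$$
Lemma 2 verifies the hypothesis of Lemma 5(iii), so we may take $\lambda\in\mathcal G$ after multiplying the right side by a constant. By (9), the certificate with factors (8) has value at most $(L/\eta)^{Ck}q$.

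The two cases together use at most $(L/\eta)^{Ck}$ certificates, each with at most $k$ marks. Since $k=O(\eta^{-2})$, part (a) follows.

### Part (b)

Write $A\lesssim B$ for $A\le L^CB$. We may assume $\eta\ge q^{3/4}$, since otherwise the claim is trivial. The hypothesis gives $T(x_0+r)\lesssim q/r$ for $0<r\le12$.

**Very large steps.** Suppose $\xi_\tau\ge12$ for some $\tau$. Describe $\tau$ by a type I mark of level $12$. By Lemma 2, its budget satisfies $w\le4$, and $T_{\{\tau\}}(x_0-11)\ge\frac34$. Lemma 4 then gives $w\lesssim q$. There are $O(L^2)$ such marks, so these paths have probability $\lesssim q$. From now on, fix a path with $S>\eta$ and $\max_t\xi_t<12$.

**Scales.** Let $\Lambda_i=(1+1/L)^i/12$ for $0\le i\le I$, where $I$ is the least index with $\Lambda_I\ge2L/h$. Put $r_i=\Lambda_I/\Lambda_i$. Then
$$I\lesssim1,\qquad1=r_I\le r_i\le106L/\eta,\qquad\Lambda_i\lesssim1/(r_i\eta).$$
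Given a parameter $\Gamma\in[1,q^{-1/4}]$, define
$$B_i=e^6\Gamma r_i,\qquad\beta_i=\log B_i\in[6,2L],\qquad\rho_i=\beta_i/\Lambda_i .$$
The $\rho_i$ decrease in $i$. They satisfy $\rho_0>12$ and $\rho_i\le r_ih$. Also $B_i\lesssim1/q$, because $\eta\ge q^{3/4}$.

Call a description of a step $\tau$ *accurate* if its level satisfies $\max\{0,\xi_\tau-h\}\le a_\tau\le\xi_\tau$ and its budget is $\lesssim1$.

**Claim.** *Let $D$ consist of at most two accurately described steps. Then one of the following holds.*

*(A) Their marks form a certificate of value $\lesssim\Gamma q/\eta$, with factors taken from a list of size $\lesssim1$ determined by $\Gamma$.*

*(B) There are $\tau\notin D$ and $\kappa\in\{r_1,\dots,r_I\}$ with two properties. First, $\tau$ is accurately described by a mark from a list of size $\lesssim\kappa$ determined by $(\Gamma,\kappa)$. Second, a mark of budget $\lesssim1/(\Gamma\kappa)$ occurs at $\tau$, and this mark belongs to a list of size $\lesssim1$ determined by $\Gamma$.*

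*Proof.* Put $a=\sum_{\tau\in D}a_\tau$ and $y'=x_0-a+2h$. The path satisfies $\sum_{t\notin D}\xi_t\ge y'$. At index $i$ we use the tilt bound $\Lambda_i$, the level $y_i=x_0-a+1/\Lambda_i$, and the caps
$$u_{t,i}=\max\{\rho_i,v_{t,i}\},\qquad v_{t,i}=\inf\{x:\mathbb P'(\xi_t'>x)\le1/B_i\}.$$

For $\lambda\le\Lambda_i$ we have $W_t(\lambda)\le\beta_i+\log2$. Indeed, if $u_{t,i}=\rho_i$, then $\lambda Y_t\le\beta_i$ and $\mathbb E'e^{\lambda Y_t}\ge\frac12$. Otherwise $Y_t$ equals its cap with probability at least $1/B_i$.

Call $i$ *low* if $\mathbb P'_{\Lambda_i}(Y\le y_i)\ge\frac12$ and $\gamma(\Lambda_i)\le L$, where $Y$ and $\gamma$ are formed at index $i$. Let $i^*$ be the first index that is not low, or $i^*=I$ if all indices are low.

*Case 1: $\xi_t\le u_{t,i^*}$ for all $t\notin D$.* We work at index $i^*$ and omit the subscript. For $\lambda\le\Lambda$,
$$\Theta(\lambda)=\gamma(\lambda)+\lambda(2h-1/\Lambda)\ge\gamma(\lambda)-1.$$
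There are three possibilities.

- If $i^*$ is low, then $i^*=I$, and Lemma 5(i) gives $\Theta(\Lambda)\ge4L-3$.
- If $\gamma(\Lambda)>L$, then $\Theta(\Lambda)\ge L-1$.
- Otherwise Lemma 5(ii) applies, with $s=0$.

In each case some $\lambda\le\Lambda$ satisfies $e^{-\Theta(\lambda)}\lesssim B\,T_D(y)+q$. By Lemma 2 with $u=1/\Lambda_I$, and Lemma 5(iii), we may take $\lambda\in\mathcal G$. By Lemma 4, the certificate with factors (8) has value
$$\lesssim B\big(T(x_0+1/\Lambda)+q\big)\lesssim B\Lambda q\lesssim\Gamma q/\eta .$$
Its factors are determined by $(\Gamma,i^*,\lambda)$, so (A) holds.

*Case 2: $\xi_\tau>u_{\tau,i^*}$ for some $\tau\notin D$.* Then $p_\tau(\xi_\tau)\le1/B_{i^*}$. Let $i$ be the least index with $\xi_\tau\ge\rho_i$. Since $\rho_{i^*}<\xi_\tau<12<\rho_0$, we have $1\le i\le i^*$, and so $i-1$ is low. We first show that
$$\sum_t\min\{p_t(\rho_i),1/B_i\}\le CL/B_i.\tag{10}$$

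Work at index $i-1$ with tilt $\Lambda_{i-1}$. Lemma 5(i) gives $\sum_{t\notin D}H_t\le L+2$. Let $z_t=\log\mathbb E'e^{\Lambda_{i-1}Y_t}$. If $z_t\ge1$, then $W_t\le-1$ with probability at least $\frac12$, so $H_t\ge\frac1{14}$. If $z_t<1$, then on the event $\{\xi_t'\ge\rho_i\}$,
$$W_t\ge\Lambda_{i-1}\rho_i-1=\frac{\beta_i}{1+1/L}-1\ge\beta_i-3\ge3,$$
so $H_t\ge B_ip_t(\rho_i)/40$. In both cases $H_t\ge\min\{1,B_ip_t(\rho_i)\}/40$. Summing over $t\notin D$ and using $|D|\le2$ proves (10).

Suppose first that $p_\tau(\rho_i)\le1/B_i$, and take $\kappa=r_i$. By (10), the type I mark $(\rho_i,1/B_i,CL/B_i)$ occurs at $\tau$. Its budget is $\lesssim1/(\Gamma\kappa)$, which gives the second property in (B).

For the first property, let $a_\tau$ be the largest number of the form $\rho_i+mh$, with $m\ge0$ an integer, that is at most $\xi_\tau$. Since $\xi_\tau<\rho_{i-1}\le2r_ih$, we have $m\le2r_i$. Describe $\tau$ by a type I mark of this level. It has $\pi\le2/B_i+q\lesssim1/B_i$, and (10) gives $v\le\sum_t\min\{p_t(\rho_i),\pi\}\lesssim1$. So the description is accurate, and there are $\lesssim r_i$ possible marks.

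Suppose instead that $p_\tau(\rho_i)>1/B_i$, and take $\kappa=1$. By (10), $\tau$ is the $j$-th step with this property for some $j\le CL$. The type II mark $(\rho_i,1/B_i,j,w)$ describes $\tau$ accurately, and $w\le2/B_{i^*}+q\lesssim1/\Gamma$. There are $\lesssim1$ such marks, so this one mark has both properties in (B). ∎

**Three rounds.** Start with $D=\emptyset$ and $\Gamma_1=q^{-1/4}$. In round $j$, apply the Claim with $\Gamma=\Gamma_j$. If (A) holds, stop. If (B) holds with $(\tau_j,\kappa_j)$, add $\tau_j$ to $D$ and put $\Gamma_{j+1}=\Gamma_j/\kappa_j$; then stop if $\Gamma_{j+1}<1$ or $j=3$. The sequence of the $\kappa_j$ has $\lesssim1$ possible values, so we may treat each value separately.

Suppose we stop with (A) in round $j$. The certificate has value $\lesssim\Gamma_jq/\eta$ and belongs to a list of size $\lesssim\kappa_1\cdots\kappa_{j-1}=\Gamma_1/\Gamma_j$. By Lemma 3, such paths have probability $\lesssim\Gamma_1q/\eta=q^{3/4}/\eta$.

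Otherwise, form a certificate with $e_t=1$ from the marks given by the second property in (B). It belongs to a list of size $\lesssim1$, and its value is $\lesssim\prod_j(\Gamma_j\kappa_j)^{-1}$. After one, two and three rounds this product equals, respectively,
$$\frac1{\Gamma_1\kappa_1},\qquad\frac1{\Gamma_1^2\kappa_2},\qquad\frac{\kappa_1}{\Gamma_1^3\kappa_3}.$$
Stopping after one round means $\kappa_1>\Gamma_1$, and stopping after two means $\kappa_1\kappa_2>\Gamma_1$. In all three cases the product is at most $\kappa_1/\Gamma_1^3\lesssim q^{3/4}/\eta$. Lemma 3 completes the proof. ∎

## Appendix C. Proofs of Lemma 1 and Proposition 1

By data processing, (1) also holds for every subset of the rounds.

**Lemma 1(i).** Let $p_t$ and $r_t$ be the probabilities of $\{\log\frac{dP_t}{dQ_t}>b\}$ under $P_t$ and $Q_t$. Then $\mathbb E'g_b(X_t')=p_t-e^br_t\ge0$. Put $\mu=\sum_tp_t$ and $\phi(x)=1-\prod_t(1-x_t)$. Applying (1) to the union of these events gives $\phi(p)-e^\varepsilon\phi(r)\le\delta$.

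Assume first that $\mu\le\eta/4$. On the box $0\le x\le p$, each partial derivative of $\phi$ is at least $1-\mu$, and $\phi(x)\le\sum_tx_t$. Hence $\frac{d\log\phi(sx)}{d\log s}\ge1-\mu$ for $0<s\le1$ and nonzero $x$ in the box. It follows that
$$\phi(e^br)\ge e^{b(1-\mu)}\phi(r)\ge e^{\varepsilon+\eta\varepsilon/2}\phi(r),$$
and therefore
$$\delta\ge\phi(p)-e^{-\eta\varepsilon/2}\phi(e^br)\ge(1-\mu)\max\Big\{\sum_t(p_t-e^br_t),\ (1-e^{-\eta\varepsilon/2})\mu\Big\}.$$
The second term gives $\mu\le4\theta$. The first then gives the other inequality in (i).

To remove the assumption, add the rounds one at a time. Each $p_t$ is at most $q_b\le2\theta$. So if one partial sum is at most $4\theta$, the next is at most $6\theta\le\eta/4$, and hence is again at most $4\theta$.

**A maximal inequality.** List any subset of the rounds in any order. Let $A$ be the event that some partial sum of the $X_t'$ exceeds $x\ge b$. Decomposing $A$ by the first passage shows that its probability under $\bigotimes_tQ_t$ is at most $e^{-x}\mathbb P'(A)$. By (1),
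$$\mathbb P'(A)\le q_x.\tag{11}$$
The same bound holds for partial sums of the smaller variables $Y_t=\min\{X_t',b\}$.

**Lemma 1(ii).** Let $\tau$ be the first $j$ with $Y_1+\dots+Y_j>x$. Let $\sigma$ be the last $j$ with $Y_j+\dots+Y_n>x$. On $\{\hat S'>2x\}$ both exist and $\sigma\ge\tau$. By independence and (11),
$$\mathbb P'(\sigma>\tau)=\sum_j\mathbb P'(\tau=j)\,\mathbb P'(\sigma>j)\le q_x^2.$$

If $\hat S'>2x$ and $\sigma=\tau=j$, then also $\hat S'-Y_j>x$. Consider the events $\{\tau=j\}$, $\{\sigma=j\}$ and $\{\hat S'-Y_j>x\}$. Each depends on a different pair of the independent blocks $Y_{<j}$, $Y_j$, $Y_{>j}$. By the Loomis–Whitney inequality, which here is two applications of Cauchy–Schwarz, their intersection has probability at most
$$\big(\mathbb P'(\tau=j)\,\mathbb P'(\sigma=j)\,q_x\big)^{1/2}.$$
By Cauchy–Schwarz and (11), the sum over $j$ is at most $q_x^{3/2}$.

**Lemma 1(iii).** Restart the partial sums of the $Y_t$ each time they exceed $b$. Each completed block has sum at most $2b$, so $\hat S'>(2k-1)b$ requires $k$ completed blocks. By (11), each further block is completed with conditional probability at most $q_b$. ∎

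**Proposition 1.** Put $\lambda=\alpha-1$, so that $q_be^{2\lambda b}=\frac12$. Lemma 1(iii) gives
$$\mathbb E'e^{\lambda\hat S'}\le e^{\lambda b}\sum_{k\ge0}(q_be^{2\lambda b})^k=2e^{\lambda b}.$$
Together with Lemma 1(i), this proves (5).

Conversely, $e^{\lambda\hat S}/\mathbb E'e^{\lambda\hat S'}$ is the final value of a martingale of mean one. So (5) implies $\mathbb Ee^{\lambda\hat S}\le2e^{\lambda b}$. Since $g_x(s)\le\zeta_\alpha e^{\lambda(s-x)}$, we get $\mathbb Eg_{3b}(\hat S)\le4\zeta_\alpha q_b$. Now use (4) and the identity $\mathbb E\sum_tg_b(X_t)=\mathbb E\sum_t\mathbb E'g_b(X_t')$. ∎

## Appendix D. Proof of Theorem 1

We may assume $\delta\le1/4000$, since otherwise all three bounds are trivial. On every path, for $r>0$,
$$\mathbb P'(S'\ge\varepsilon+r)\le\delta\Big(1+\frac1r\Big),\qquad\mathbb P'(S'\le-r)\le\frac{\varepsilon+\delta}r.\tag{12}$$
The first bound is Markov's inequality for $g_\varepsilon(S')$. The second follows from $\mathbb E'e^{-S'}\le1$, which gives $\mathbb E'(e^{-S'}-1)_+\le\mathbb E'g_0(S')\le\varepsilon+\delta$.

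**(i)** Put $x=\varepsilon+4000\delta$ and $s=2001(1+\varepsilon)$. By (12), the adapted sum $(S-x)/s$ satisfies (3) and the hypothesis of Theorem 3(b) with $q=2\delta$. Hence $\mathbb P(S>x+s\eta)\le\ell^C\delta^{3/4}/\eta$ for $\delta\le\eta\le1$. By (2),
$$\mathbb Eg_\varepsilon(S)\le4000\delta+s\delta+s\int_\delta^1\mathbb P(S>x+s\eta)\,d\eta+\mathbb P(S>x+s)\le(1+\varepsilon)\ell^C\delta^{3/4}.$$

**(ii)** For $u\ge4000\delta$, put $x=\varepsilon+u$. By (12), the sum $(S-x)/(2001x)$ satisfies (3). Apply Theorem 3(a) with $\eta/2001$ in place of $\eta$. It gives
$$\mathbb P\big(S>(1+\eta)(\varepsilon+u)\big)\le K\delta(1+1/u),\qquad K=(\ell/\eta)^{C/\eta^2}.$$
A change of variables in (2) then yields
$$\mathbb Eg_{(1+\eta)\varepsilon}(S)\le8000\delta+2K\delta\int_{4000\delta}^\infty e^{-u}(1+1/u)\,du\le CK\ell\delta .$$

**(iii)** Fix $\eta\in(0,1]$ with $2(1+\eta)^2\le c$, and use the notation of Section IV. Suppose first that $\delta/\bar\varepsilon\le c_1$, where $c_1>0$ is a sufficiently small constant depending on $c$.

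Let $x\ge b$. By Lemma 1 and (12),
$$\mathbb P'(\hat S'>2x)\le2q_x^{3/2},\qquad\mathbb P'(\hat S'<-4000x)\le4\theta+\tfrac1{2000}.$$
So $(\hat S-2x)/(4002x)$ satisfies (3). The factor lost in Theorem 3(a) is polylogarithmic in $1/q_x$, and therefore
$$\mathbb P\big(\hat S>2(1+\eta)x\big)\le C_c\,q_x^{4/3}.$$
Since $c\varepsilon\ge2(1+\eta)b$, the integral formula in (2), applied to $\hat S$, gives
$$\mathbb Eg_{c\varepsilon}(\hat S)\le C_c\,\delta^{4/3}\int_0^\infty e^{-u}\Big(1+\frac1{\eta\varepsilon+u}\Big)^{4/3}du\le C_c\,\delta\,(\delta/\bar\varepsilon)^{1/3}.$$
By (4) and Lemma 1(i), $\mathbb Eg_{c\varepsilon}(S)$ exceeds this by at most $\delta/(1-4\theta)$. This proves the bound when $\delta/\bar\varepsilon\le c_1$.

If $\delta/\bar\varepsilon>c_1$, it suffices to show that $\Delta_c\le C_c\delta$. This is trivial when $\delta\ge c_1$. Otherwise $\varepsilon<\varepsilon_1:=\delta/c_1<1$, and the interaction is also $(\varepsilon_1,\delta)$-admissible. The case already proved gives
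$$\mathbb Eg_{c\varepsilon}(S)\le c\varepsilon_1+\mathbb Eg_{c\varepsilon_1}(S)\le C_c\delta .\qquad∎$$

## Appendix E. Proof of Theorem 2

For $a>0$ and $p\le\frac12$, let $\mathcal R(a,p)$ be the following mechanism on two datasets. Under $d$ it outputs $+$ with probability $p$, outputs $-$ with probability $pe^{-a}$, and outputs $0$ otherwise. Under $d'$ the roles of $+$ and $-$ are exchanged. Its privacy loss is $a$, $-a$ or $0$ accordingly. Products of these mechanisms are symmetric, so admissibility reduces to (1).

In both constructions, the analyst runs a fixed list of mechanisms until the first nonzero output. If that output is $+$, the analyst runs one final mechanism. In every other case the analyst halts.

**(i)** Let $m=\lceil(2\bar\varepsilon/\delta)^{1/4}\rceil\ge2$, $p=m^{-3}$ and $a_i=i\bar\varepsilon/m$. The list is $\mathcal R(a_1,p),\dots,\mathcal R(a_m,p)$. After a $+$ in round $i$, the final mechanism is $\mathcal R(\varepsilon-a_{i-1},\frac12)$.

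Fix a path. Let $N$ be the number of $+$ outputs among the decoupled copies of the listed mechanisms that were run. If $N\le1$, then $S'>\varepsilon$ requires a final round and a $+$ in the copy of round $i$. In that case $S'-\varepsilon\le\bar\varepsilon/m$. If $N\ge2$, then $S'-\varepsilon\le\bar\varepsilon N\le\bar\varepsilon N(N-1)$. Hence
$$\mathbb E'g_\varepsilon(S')\le p\bar\varepsilon/m+\bar\varepsilon(mp)^2=2\bar\varepsilon m^{-4}\le\delta,$$
and the interaction is admissible.

In the actual interaction, the first nonzero output is $+$ with probability at least $mp(1-2mp)\ge mp/2$. The final output is then $+$ with probability $\frac12$, in which case $S=\varepsilon+\bar\varepsilon/m$. Since $m\le2(2\bar\varepsilon/\delta)^{1/4}$,
$$\mathbb Eg_\varepsilon(S)\ge\frac{mp}4\cdot\frac{\bar\varepsilon}{2m}=\frac{\bar\varepsilon}{8m^3}\ge\frac{\bar\varepsilon^{\,1/4}\delta^{3/4}}{110}.$$

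**(ii)** Let $J=\lfloor\frac12\log_2\frac1\delta\rfloor$ and $p_j=2^j\delta/4$, so that $\sum_{j\le J}p_j\le\sqrt\delta/2$. The list is $\mathcal R(\varepsilon,p_1),\dots,\mathcal R(\varepsilon,p_J)$. After a $+$ in round $j$, the final mechanism is $\mathcal R(\varepsilon,2^{-j})$.

On any path, $S'>\varepsilon$ requires two $+$ outputs. Two listed rounds provide them with probability at most $\delta/8$. A listed round and the final round provide them with probability at most $2p_j2^{-j}=\delta/2$. So the interaction is admissible.

Each listed round is reached with probability at least $1-\sqrt\delta\ge\frac12$. Therefore
$$\mathbb P(S=2\varepsilon)\ge\tfrac12\sum_{j\le J}p_j2^{-j}=J\delta/8.$$
Multiplying by $g_{c\varepsilon}(2\varepsilon)=1-e^{-(2-c)\varepsilon}$ completes the proof. ∎
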